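\documentclass[leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\B}{\mathrm{B}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\BX}{\B(\Lp^2(X))}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ot}{\otimes}
\newcommand{\otvn}{\mathbin{\overline{\otimes}}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\df}{\overset{\mathrm{def}}{=}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
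\numberwithin{equation}{section}

\begin{document}
\title{\bfseries Dilations of semigroups of measurable Schur multipliers\\ from affine isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, with no probability theory, of Arhancet's theorem that the Schur multipliers with symbols $\e^{-t\norm{\alpha_x-\alpha_y}^2}$ on $\BX$ are dilated by a weak* continuous group of trace preserving $*$-automorphisms of an injective von Neumann algebra. The group is implemented by unitaries which come from the shift on the real line, centered at a point depending on $x$. The standard and reversed Markov dilations follow together from the same group. We also show that these results cover all weak* continuous semigroups of selfadjoint unital completely positive measurable Schur multipliers over a $\sigma$-finite measure space.
\end{abstract}

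\tableofcontents

\section{Introduction}

A dilation represents a semigroup of contractions as a compression of a group of isometries, so that estimates for groups can be transferred to the semigroup. On classical $\Lp^p$-spaces with $1<p<\infty$, Fendler \cite{Fen97} obtained one for every strongly continuous semigroup of positive contractions. On noncommutative $\Lp^p$-spaces even a single completely positive contraction may have no dilation, by a result of Junge and Le Merdy \cite{JLM07}. One therefore looks for constructions adapted to particular classes of operators.

Let $X$ be a $\sigma$-finite measure space and let $\alpha$ be a strongly measurable map from $X$ into a real Hilbert space $H$. Arhancet \cite{Arh24} considered the Schur multipliers $T_t$ on $\BX$ with symbols
\begin{equation}
\label{symbol}
\phi_t(x,y) \df \e^{-t\norm{\alpha_x-\alpha_y}_H^2}, \qquad t \geq 0,\ x,y \in X.
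\end{equation}
His main result \cite[Theorem 5.2]{Arh24} is a factorization $T_t=\E U_tJ$ through a group $(U_t)_{t \in \R}$ of trace preserving $*$-automorphisms of an injective von Neumann algebra. He also obtained Markov dilations \cite[Theorems 6.1 and 6.2]{Arh24}, and he applied these results to functional calculus and to the interpolation of BMO-spaces.

For finite $X$, dilations on the tensor product of a matrix algebra with an abelian algebra go back to K\"ummerer and Maassen \cite{KuM87}. Single Schur multipliers are treated in \cite{Ric08}, \cite{Duq22} and \cite{DLM24}. Ultraproducts allow one to pass from discrete to continuous time \cite{Arh19}, \cite{CJSZ20}, but they do not provide an injective algebra. The only proof of the full statement that we know is that of \cite{Arh24}. It starts from an isonormal process on a probability space $\Omega$ and constructs a jointly measurable field of exponentials on $\Omega \times X$, then a weak* measurable field of unitaries. These are combined with a second quantized shift. The group law is verified afterwards, on generators and according to the signs of the times, and continuity needs a further argument.

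The purpose of this paper is to prove the same theorem (Theorem \ref{Th-dilation}) without these steps. For each $x$, we let the shift act on $\Lp^2(\R,H)$ with center $-1_{(-\infty,0]}\alpha_x$ instead of $0$. The center lies outside $\Lp^2(\R,H)$, but we still get isometries of this space, and they form a group because they are conjugate to the shift. Isometries preserve the kernel $\e^{-\norm{a-b}^2}$, so they act by unitaries on the Hilbert space $F$ of this kernel. This gives a unitary group on $\Lp^2(X,F)$, and $U_t$ is the conjugation by this group. The formula $T_t=\E U_tJ$ then amounts to one inner product in $F$.

The ingredients are classical. The representation of the isometry group on $F$ is described in \cite{Gui72} and \cite[Section 2.11]{BHV08}; see \cite{AIM21} for its relation with Gaussian measures. Writing a cocycle as the coboundary of a vector outside the Hilbert space is a usual device for affine actions \cite[Chapter 2]{BHV08}. The description of a Gaussian algebra by generating unitaries is used for instance in \cite{PeS12}. Moreover, the dilation that we obtain is isomorphic to Arhancet's (Remark \ref{Rem-comparison}). Our contribution is the shorter proof.

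\paragraph{Structure of the paper}
Section \ref{sec-prelim} fixes notation and constructs the space $F$. Section \ref{sec-dilation} contains the proof of the dilation theorem. The other two sections are complements on which this proof does not depend. In Section \ref{sec-Markov} we deduce both Markov dilations. In Section \ref{sec-general} we show that the form \eqref{symbol} of the symbols is no restriction.

\section{Preliminaries}
\label{sec-prelim}

Throughout, $X$ is a nonzero $\sigma$-finite measure space. Inner products are linear in the first variable. A family $(T_t)$ of maps on a von Neumann algebra is weak* continuous if each orbit $t \mapsto T_t(z)$ is weak* continuous.

\paragraph{Schur multipliers}
For $f \in \Lp^2(X \times X)$, let $K_f$ be the Hilbert--Schmidt operator given by $(K_f\xi)(x)=\int_X f(x,y)\xi(y)\dd y$. A measurable Schur multiplier with symbol $\varphi \in \Lp^\infty(X \times X)$ is a normal linear map $T$ on $\BX$ such that $T(K_f)=K_{\varphi f}$ for all $f$. The operators $K_f$ are weak* dense, so $\varphi$ determines $T$. We call $T$ selfadjoint if it is so on the Hilbert--Schmidt class, that is, if $\varphi$ is real.

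\paragraph{Tensor products}
For a Hilbert space $F$, we identify $\Lp^2(X) \ot F$ with the Bochner space $\Lp^2(X,F)$. We have
\begin{equation}
\label{amplification}
\big\la (K_f \ot 1)\zeta,\zeta' \big\ra
=\iint_{X \times X} f(x,y)\,\la \zeta(y),\zeta'(x) \ra_F \dd x \dd y,
\qquad \zeta,\zeta' \in \Lp^2(X,F),
\end{equation}
since the two sides are bounded sesquilinear forms which agree on elementary tensors.

We use the following basic facts, see \cite[Chapters IV and V]{Tak79}. If $A \subset \B(F)$ is a von Neumann algebra, then $M=\BX \otvn A$ is the commutant of $1 \ot A'$. If $A$ is abelian and $\tau$ is a normal faithful state on $A$, then $M$ is of type I, hence injective, and $\tr \ot \tau$ is a normal semifinite faithful trace on $M$. The map $J(z) \df z \ot 1$ is then a trace preserving unital normal injective $*$-homomorphism, whose associated conditional expectation is $\E \df \Id \ot \tau$.

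\paragraph{The Gaussian kernel}
Let $\cH$ be a real Hilbert space with complexification $\cH_{\mathbb{C}}$. For $a \in \cH$, put
$$
\eps(a) \df \e^{-\norm{a}^2}\Big(\sqrt{2^n/n!}\;a^{\ot n}\Big)_{n \geq 0} \in \bigoplus_{n \geq 0} \cH_{\mathbb{C}}^{\ot n},
$$
and let $F$ be the closed complex span of these vectors. Summing the exponential series gives
\begin{equation}
\label{kernel}
\la \eps(a),\eps(b) \ra=\e^{-\norm{a-b}^2}, \qquad a,b \in \cH.
\end{equation}
In particular $\eps$ is continuous. Any surjective isometry $g$ of $\cH$, linear or not, preserves the right-hand side of \eqref{kernel}. So there is a unique unitary $\rho(g)$ on $F$ with
$$
\rho(g)\eps(a)=\eps(g(a)), \qquad a \in \cH,
$$
and we have $\rho(gg')=\rho(g)\rho(g')$. We write $w(b)$ for the unitary associated with the translation $a \mapsto a+b$, and $A$ for the von Neumann algebra generated by all the $w(b)$. Translations commute, so $A$ is abelian.

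\begin{lemma}
\label{Lemma-A}
The normal state $\tau(m) \df \la m\eps(0),\eps(0) \ra$ is faithful on $A$. If $S$ is an orthogonal operator on $\cH$, the conjugation by $\rho(S)$ is a $*$-automorphism of $A$ which preserves $\tau$ and maps $w(b)$ to $w(Sb)$.
\end{lemma}

\begin{proof}
If $m \in A$ and $\tau(m^*m)=0$, then $m\eps(b)=w(b)m\eps(0)=0$ for all $b$, so $m=0$. Next, $S(S^{-1}a+b)=a+Sb$ gives $\rho(S)w(b)\rho(S)^*=w(Sb)$, and $\rho(S)$ fixes $\eps(0)$.
\end{proof}

\section{Dilations by groups of automorphisms}
\label{sec-dilation}

We now prove \cite[Theorem 5.2]{Arh24}. Neither $H$ nor $\Lp^2(X)$ is assumed to be separable.

\begin{thm}
\label{Th-dilation}
Let $\alpha$ be a strongly measurable map from a $\sigma$-finite measure space $X$ into a real Hilbert space $H$. The functions \eqref{symbol} are the symbols of a weak* continuous semigroup $(T_t)_{t \geq 0}$ of selfadjoint unital completely positive Schur multipliers on $\BX$. Furthermore, one can find
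\begin{itemize}
\item an injective von Neumann algebra $M$ with a normal semifinite faithful trace,
\item a trace preserving unital normal injective $*$-homomorphism $J \colon \BX \to M$,
\item a weak* continuous group $(U_t)_{t \in \R}$ of trace preserving $*$-automorphisms of $M$,
\end{itemize}
such that the trace preserving normal faithful conditional expectation $\E$ associated with $J$ satisfies
\begin{equation}
\label{dilation}
T_t=\E U_tJ, \qquad t \geq 0.
\end{equation}
\end{thm}

\begin{proof}
Take $\cH=\Lp^2(\R,H)$, and let $F$, $A$, $\tau$, $M=\BX \otvn A$, $J$ and $\E$ be as in Section \ref{sec-prelim}.

\emph{The unitary group.} For any function $a$ on $\R$, let $(S_ta)(r) \df a(r-t)$. Put $\chi \df 1_{(-\infty,0]}$ and $c_t \df S_t\chi-\chi$. Then $c_0=0$ and $\norm{c_t-c_s}_{\Lp^2(\R)}^2=|t-s|$. For $h \in H$ and $t \in \R$, define
\begin{equation}
\label{affine}
g_t^h(a) \df S_t(a+\chi h)-\chi h=S_ta+c_th, \qquad a \in \cH.
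\end{equation}
The first expression shows that $g_s^hg_t^h=g_{s+t}^h$ and $g_0^h=\Id$. The second shows that $g_t^h$ is an isometry of $\cH$ and that $g_t^h(a)$ is continuous in $(t,h)$. Since the vectors $\eps(a)$ are total and each $\rho(g_t^h)$ is unitary, the map $(t,h,k) \mapsto \rho(g_t^h)k$ is continuous on $\R \times H \times F$. For $\zeta \in \Lp^2(X,F)$, the function
\begin{equation}
\label{def-u}
(u_t\zeta)(x) \df \rho(g_t^{\alpha_x})\zeta(x)
\end{equation}
is thus a continuous function of $(\alpha_x,\zeta(x))$, so it is strongly measurable. Hence $(u_t)_{t \in \R}$ is a group of unitaries on $\Lp^2(X,F)$. It is strongly continuous by dominated convergence.

\emph{The automorphisms.} By the second expression in \eqref{affine},
\begin{equation}
\label{def-v}
u_t=v_t\,(1 \ot \rho(S_t)), \qquad \text{where} \quad (v_t\zeta)(x)=w(c_t\alpha_x)\zeta(x).
\end{equation}
The unitary $v_t$ commutes with $1 \ot A'$, so it belongs to $M$, and the conjugation by $v_t$ is a trace preserving $*$-automorphism of $M$. The same holds for the conjugation by $1 \ot \rho(S_t)$, by Lemma \ref{Lemma-A}. Therefore $U_t(m) \df u_tmu_t^*$ defines a group of trace preserving $*$-automorphisms of $M$. Its orbits are bounded and strongly continuous, hence weak* continuous.

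\emph{The compression.} Let $\xi,\eta \in \Lp^2(X)$. By \eqref{def-u}, the vector $u_t^*(\xi \ot \eps(0))$ is the function $x \mapsto \xi(x)\eps(c_{-t}\alpha_x)$. For $t \geq 0$ and $f \in \Lp^2(X \times X)$, we use $\norm{c_{-t}}^2=t$ and obtain
\begin{align*}
\big\la \E U_tJ(K_f)\xi,\eta \big\ra
&=\big\la (K_f \ot 1)u_t^*(\xi \ot \eps(0)),u_t^*(\eta \ot \eps(0)) \big\ra \\
&\overset{\eqref{amplification}}{=} \iint_{X \times X} f(x,y)\xi(y)\overline{\eta(x)}\,\big\la \eps(c_{-t}\alpha_y),\eps(c_{-t}\alpha_x) \big\ra \dd x \dd y
\overset{\eqref{kernel}}{=} \la K_{\phi_tf}\xi,\eta \ra.
\end{align*}
So the normal unital completely positive map $T_t \df \E U_tJ$ is the Schur multiplier with symbol $\phi_t$. It is selfadjoint because $\phi_t$ is real. These maps form a semigroup because $\phi_0=1$ and $\phi_s\phi_t=\phi_{s+t}$, and they inherit weak* continuity from $(U_t)_{t \in \R}$.
\end{proof}

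\begin{remark}
\label{Rem-comparison}
Let $\mathrm{W}$ be an $\cH$-isonormal process which generates the $\sigma$-algebra of a probability space $\Omega$. The map $\eps(a) \mapsto \e^{\mathrm{i}\sqrt{2}\,\mathrm{W}(a)}$ extends to a unitary from $F$ onto $\Lp^2(\Omega)$. It carries $A$ onto $\Lp^\infty(\Omega)$ and $v_t$ to the unitary $V_t$ of \cite{Arh24}, so the two dilations are isomorphic. In \cite{Arh24}, this unitary is a function of $\omega \in \Omega$, which makes it necessary to choose versions of the process. In \eqref{def-v} it is a function of $x$ which depends continuously on $\alpha_x$, and there is nothing to choose.
\end{remark}

\section{Markov dilations}
\label{sec-Markov}

As in K\"ummerer's theory \cite{Kum85}, we obtain a filtration by moving the algebra of the past with the group. Allowing negative times gives the standard and the reversed dilation at once.

\begin{thm}
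\label{Th-Markov}
Keep the notation of Section \ref{sec-dilation} and put $\pi_s \df U_sJ$. There is an increasing family $(N_s)_{s \in \R}$ of von Neumann subalgebras of $M$, with trace preserving normal faithful conditional expectations $\E_s \colon M \to N_s$, such that $\pi_s$ takes its values in $N_s$ and
\begin{equation}
\label{Markov}
\E_s\pi_t=\pi_sT_{t-s}, \qquad -\infty<s \leq t<\infty.
\end{equation}
\end{thm}

\begin{proof}
For an interval $I$, let $A_I$ be the weak* closed span of the $w(a)$ with $a$ supported in $I$. This is a von Neumann subalgebra of $A$. Put $M_I \df \BX \otvn A_I$, and let $P$ be the $\tau$-preserving conditional expectation from $A$ onto $A_{(-\infty,0]}$. We define
$$
N_s \df U_s(M_{(-\infty,0]}), \qquad \E_s \df U_s(\Id \ot P)U_{-s}.
$$
Then $\E_s$ is a trace preserving normal faithful conditional expectation onto $N_s$, and $N_s$ contains the range of $\pi_s$.

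Let $r \geq 0$. Since $c_r=1_{(0,r]}$, the unitary $v_r$ commutes with $1 \ot A_{[0,r]}'$, so $v_r \in M_{[0,r]}$. By \eqref{def-v} and Lemma \ref{Lemma-A},
$$
N_r=v_rM_{(-\infty,r]}v_r^*=M_{(-\infty,r]} \supset N_0
\qquad \text{and} \qquad
\pi_r(z)=v_r(z \ot 1)v_r^* \in M_{[0,\infty)}.
$$
Applying $U_s$ to the inclusion shows that the family $(N_s)$ is increasing.

If $a$ is supported in $(-\infty,0]$ and $b$ in $[0,\infty)$, then $a \perp b$, so
$$
\tau(w(a)w(b))=\e^{-\norm{a+b}^2}=\tau(w(a))\tau(w(b)).
$$
Hence $P(w(b))=\tau(w(b))1$, and therefore $\E_0=J\E$ on $M_{[0,\infty)}$. With \eqref{dilation} we get $\E_0\pi_r=JT_r$. Finally, $\E_s\pi_t=U_s\E_0\pi_{t-s}=\pi_sT_{t-s}$.
\end{proof}

The family $(N_s,\pi_s)_{s \geq 0}$ is a standard Markov dilation, as in \cite[Theorem 6.1]{Arh24}. The family $(N_{-s},\pi_{-s})_{s \geq 0}$ is a reversed one, as in \cite[Theorem 6.2]{Arh24}: the filtration is decreasing, and \eqref{Markov} gives $\E_{-s}\pi_{-t}=\pi_{-s}T_{s-t}$ for $0 \leq t \leq s$.

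\section{Application to arbitrary markovian semigroups of Schur multipliers}
\label{sec-general}

For a general $\sigma$-finite space, \cite[Proposition 4.10]{Arh24} represents the symbols of a semigroup in the form \eqref{symbol} with a weakly measurable map $\alpha$, whereas the dilation theorem requires a strongly measurable one. We show that such a map always exists. We use two known results.
\begin{enumerate}
\item[(a)] The symbol of a unital completely positive measurable Schur multiplier equals $\la k(x),k(y) \ra$ almost everywhere, for some strongly measurable map $k$ from $X$ into the unit sphere of a Hilbert space \cite[Theorems 3.4 and 3.5]{Duq22}. As $k$ is essentially separably valued, we may take this space to be $\ell^2$.
\item[(b)] A real symmetric kernel $\psi$ on a set is negative definite if $\sum_{i,j} \lambda_i\lambda_j\psi(p_i,p_j) \leq 0$ for all finite families of points $p_i$ and of reals $\lambda_i$ with sum zero. The negative definite kernels which vanish on the diagonal are exactly the kernels $\norm{\beta(p)-\beta(q)}^2$, where $\beta$ is a map into a real Hilbert space (Schoenberg, see \cite[Chapter 3, Section 3]{BCR84}).
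\end{enumerate}

\begin{prop}
\label{Prop-description}
Let $(T_t)_{t \geq 0}$ be any weak* continuous semigroup of selfadjoint unital completely positive measurable Schur multipliers on $\BX$. Its symbols are given almost everywhere by \eqref{symbol}, for some strongly measurable map $\alpha$ into a real Hilbert space. Consequently, Theorems \ref{Th-dilation} and \ref{Th-Markov} apply to it.
\end{prop}

\begin{proof}
Let $\varphi_t$ be the symbol of $T_t$. It is real, and $|\varphi_t| \leq 1$ by (a). Almost everywhere we have $\varphi_t=\varphi_{t/2}^2 \geq 0$, hence $\varphi_t=\varphi_1^t$ for rational $t>0$. Choose a strictly positive $\xi \in \Lp^2(X)$. By weak* continuity,
$$
\iint_{X \times X} \varphi_1(x,y)^{1/n}\xi(x)^2\xi(y)^2 \dd x \dd y
=\big\la T_{1/n}(K_{\xi \ot \xi})\xi,\xi \big\ra
\xrightarrow[n \to \infty]{} \norm{\xi}_2^4.
$$
It follows that $\varphi_1>0$ almost everywhere.

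Apply (a) to each $T_{1/n}$, and call $k_n$ the resulting map. Then $k \df (k_n)_{n \geq 1}$ is a measurable map from $X$ into a countable product $Y$ of unit spheres of $\ell^2$. Let $Z \subset Y$ be the support of the image measure. Since $Y$ is second countable, $k(x) \in Z$ for almost all $x$. The conditions
$$
\la p_n,q_n \ra \geq 0 \quad \text{and} \quad \la p_n,q_n \ra^n=\la p_1,q_1 \ra \quad \text{for all } n \geq 1
$$
define a closed subset of $Y \times Y$ which contains $(k(x),k(y))$ for almost all $(x,y)$. Every neighborhood of a point of $Z \times Z$ has positive product measure, so these conditions hold on all of $Z \times Z$. Thus, for $p,q \in Z$, we have in $[0,\infty]$
\begin{equation}
\label{psi}
\psi(p,q) \df -\log \la p_1,q_1 \ra
=\lim_{n \to \infty} n\big(1-\la p_n,q_n \ra\big)
=\lim_{n \to \infty} \frac{n}{2}\norm{p_n-q_n}^2.
\end{equation}

Since $\varphi_1>0$ almost everywhere, Fubini's theorem gives a point $o \in Z$ such that the Borel set $Z_0 \df \{p \in Z : \psi(p,o)<\infty\}$ contains $k(x)$ for almost all $x$. By \eqref{psi}, $\psi(p,q) \leq 2\psi(p,o)+2\psi(q,o)$. Hence $\psi$ is finite on $Z_0 \times Z_0$, and it is continuous there by its definition. It vanishes on the diagonal, and \eqref{psi} shows that it is a limit of negative definite kernels. By (b), we can write $\psi(p,q)=\norm{\beta(p)-\beta(q)}^2$ on $Z_0 \times Z_0$.

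The map $\beta$ is continuous on the separable space $Z_0$. So $\alpha \df \beta \circ k$, extended by $0$ on a null set, is strongly measurable. We have $\varphi_t=\phi_t$ almost everywhere for rational $t \geq 0$. Hence $(T_t)_{t \geq 0}$ agrees with the semigroup of Theorem \ref{Th-dilation} at rational times, and at all times by weak* continuity.
\end{proof}

\begin{thebibliography}{CJSZ20}
\small

\bibitem[AIM21]{AIM21} Y. Arano, Y. Isono and A. Marrakchi. Ergodic theory of affine isometric actions on Hilbert spaces. Geom. Funct. Anal. 31 (2021). arXiv:1911.04272.

\bibitem[Arh19]{Arh19} C. Arhancet. Dilations of semigroups on von Neumann algebras and noncommutative $\Lp^p$-spaces. J. Funct. Anal. 276 (2019). arXiv:1603.04901.

\bibitem[Arh24]{Arh24} C. Arhancet. Dilations of markovian semigroups of measurable Schur multipliers. Canad. J. Math. 76 (2024). arXiv:1910.14434. Statement numbers refer to the arXiv version.

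\bibitem[BCR84]{BCR84} C. Berg, J. P. R. Christensen and P. Ressel. Harmonic analysis on semigroups. Graduate Texts in Mathematics 100, Springer, 1984.

\bibitem[BHV08]{BHV08} B. Bekka, P. de la Harpe and A. Valette. Kazhdan's property (T). Cambridge University Press, 2008.

\bibitem[CJSZ20]{CJSZ20} M. Caspers, M. Junge, F. Sukochev and D. Zanin. BMO-estimates for non-commutative vector valued Lipschitz functions. J. Funct. Anal. 278 (2020). arXiv:1903.10912.

\bibitem[DLM24]{DLM24} C. Duquet and C. Le Merdy. A characterization of absolutely dilatable Schur multipliers. Adv. Math. 439 (2024). arXiv:2303.08436.

\bibitem[Duq22]{Duq22} C. Duquet. Dilation properties of measurable Schur multipliers and Fourier multipliers. Positivity 26 (2022). arXiv:2202.06575.

\bibitem[Fen97]{Fen97} G. Fendler. Dilations of one parameter semigroups of positive contractions on $\Lp^p$ spaces. Canad. J. Math. 49 (1997), 736--748.

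\bibitem[Gui72]{Gui72} A. Guichardet. Symmetric Hilbert spaces and related topics. Lecture Notes in Mathematics 261, Springer, 1972.

\bibitem[JLM07]{JLM07} M. Junge and C. Le Merdy. Dilations and rigid factorisations on noncommutative $\Lp^p$-spaces. J. Funct. Anal. 249 (2007), 220--252.

\bibitem[Kum85]{Kum85} B. K\"ummerer. Markov dilations on $W^*$-algebras. J. Funct. Anal. 63 (1985), 139--177.

\bibitem[KuM87]{KuM87} B. K\"ummerer and H. Maassen. The essentially commutative dilations of dynamical semigroups on $M_n$. Comm. Math. Phys. 109 (1987), 1--22.

\bibitem[PeS12]{PeS12} J. Peterson and T. Sinclair. On cocycle superrigidity for Gaussian actions. Ergodic Theory Dynam. Systems 32 (2012), 249--272.

\bibitem[Ric08]{Ric08} \'E. Ricard. A Markov dilation for self-adjoint Schur multipliers. Proc. Amer. Math. Soc. 136 (2008), 4365--4372.

\bibitem[Tak79]{Tak79} M. Takesaki. Theory of operator algebras I. Springer, 1979.

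\end{thebibliography}
\end{document}
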